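\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ddc}{dd^c}
\newcommand{\dc}{d^c}
\newcommand{\Fc}{\mathscr{F}}
\newcommand{\Sc}{\mathscr{S}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\rmin}{\widetilde{\min}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf{1}}

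\title[Foliations with several invariant curves]{Unique ergodicity for foliations in $\P^2$ with several invariant curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a foliation of degree at least 2 in the projective plane have an invariant algebraic curve along which its singular points are hyperbolic. The other singular points and the other invariant curves are arbitrary. We prove that the Nevanlinna averages of every transcendental leaf converge, and that the limit does not depend on the leaf, although there may be many directed positive $\ddc$-closed currents of mass 1. The limit is a combination of invariant curves. Its coefficients are determined by a matrix difference equation, except for some Riccati foliations where they are explicit. It follows that for every foliation of degree at least 2 with hyperbolic singularities, all transcendental leaves have the same distribution. The main result extends to compact K\"ahler surfaces.
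\end{abstract}

\maketitle

\noindent
{\bf Classification AMS 2020:} 37F75, 37A, 32U40.

\section{Introduction} \label{s:intro}

A holomorphic foliation $\Fc$ in $\P^2$ is given in an affine chart by a polynomial vector field. Its {\it degree} $d$ counts the tangencies with a generic line. A singular point is {\it hyperbolic} when the ratio of the eigenvalues of the vector field at this point is a non-real complex number. We call a leaf {\it transcendental} if it lies in no algebraic curve.

For $d\geq 2$, a generic foliation has no invariant algebraic curve, and a generic polynomial vector field has exactly one, the line at infinity, see \cite{IY}. Many classical equations have more. For instance, the Lotka--Volterra fields
$$z_1(a_0+a_1z_1+a_2z_2){\partial\over\partial z_1}+z_2(b_0+b_1z_1+b_2z_2){\partial\over\partial z_2}$$
preserve a triangle of lines.

The distribution of a leaf is measured by the averages introduced by Forn\ae ss and Sibony \cite{FS1}. Suppose that the leaf $L_w$ through $w$ has a universal covering $\phi^w:\D\to L_w$ with $\phi^w(0)=w$. Let $\omega$ be a K\"ahler form, the Fubini--Study form in the case of $\P^2$, and put for $0<r<1$
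$$T^w(r):=\int_\D\log^+{r\over|\zeta|}\,(\phi^w)^*(\omega),\qquad
\tau^w_r:={1\over T^w(r)}(\phi^w)_*\Big[\log^+{r\over|\zeta|}\Big].$$
As $r\to1$, the cluster values of the {\it Nevanlinna currents} $\tau_r^w$ are positive $\ddc$-closed currents of mass 1, where $\ddc={i\over\pi}\partial\overline\partial$. They are {\it directed} by $\Fc$: their wedge product with the 1-forms defining $\Fc$ is zero.

Suppose for a moment that all singular points are hyperbolic. Without invariant algebraic curves, there is only one such current, by a theorem of Forn\ae ss and Sibony \cite{FS2}. If there are invariant curves, Dinh and Sibony \cite{DS} showed that these currents are the combinations of the curves. They deduced that $\tau_r^w$ converges to the line at infinity when this line is the only invariant curve. Dinh, Nguy\^en and Sibony \cite{DNS2} extended the description of the currents to compact K\"ahler surfaces, and Lequen \cite{Lequen} obtained a uniqueness theorem in $\P^3$ with an invariant plane. For arbitrary isolated singularities, Chen \cite{Chen} recently proved that these currents have finite Poincar\'e mass and that $T^w(r)\gtrsim-\log(1-r)$.

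In these works, the convergence for every leaf comes from the uniqueness of the current. With two invariant curves or more, the currents of mass 1 form a simplex, and their description tells us neither whether $\tau_r^w$ converges nor how its cluster values depend on $w$. The ergodic theorem of \cite{DNS1} only concerns the algebraic leaves in this situation. For real flows, an attracting cycle of separatrices is the standard example where time averages diverge \cite{Takens}.

\medskip

Our main result shows that the complex leaves select one point of the simplex.

\begin{theorem} \label{th_P2}
Let $\Fc$ be a holomorphic foliation of degree $d\geq2$ in $\P^2$. Assume that there is an invariant algebraic curve $\Gamma$ such that the singular points of $\Fc$ on $\Gamma$ are hyperbolic. Then every transcendental leaf is covered by the disc, and there is a current $T_\Fc$, which is a combination of invariant algebraic curves, such that
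$$\lim_{r\to1}\tau_r^w=T_\Fc\qquad\text{for every transcendental leaf } L_w.$$
\end{theorem}

Nothing is assumed outside $\Gamma$. The other invariant curves may pass through degenerate or dicritical singular points. For a polynomial vector field, with $\Gamma$ the line at infinity, the hypothesis only involves the terms of highest degree. Some condition along $\Gamma$ is necessary. Indeed, the leaves of $\sum\alpha_idP_i/P_i$ with real $\alpha_i$ stay in the level sets of $\prod|P_i|^{\alpha_i}$, and different levels give different cluster values.

Together with \cite{FS2}, the theorem settles the case of hyperbolic singularities.

\begin{corollary} \label{cor_hyp}
Let $\Fc$ be any foliation of degree $d\geq2$ in $\P^2$ with only hyperbolic singularities. Then the Nevanlinna currents of all transcendental leaves converge to the same current $T_\Fc$. If $\Fc$ has invariant algebraic curves, each of them has a strictly positive coefficient in $T_\Fc$, and $T^w(r)\sim{1\over d-1}\log{1\over1-r}$ for these leaves.
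\end{corollary}

So $T_\Fc$ is not extremal when there are several curves. All transcendental leaves of a generic Lotka--Volterra field share their mass among the three lines in the same proportions.

Both statements will be deduced from a result on K\"ahler surfaces. There, a leaf is called transcendental if it lies in no compact curve.

\begin{theorem} \label{th_main}
Let $\Fc$ be a holomorphic foliation on a compact K\"ahler surface $Y$. Let $\Gamma$ be a connected invariant compact curve which supports a divisor of positive self-intersection and contains a leaf covered by the disc. Assume that the singular points of $\Fc$ on $\Gamma$ are hyperbolic. Then the conclusions of Theorem \ref{th_P2} hold. Moreover, we are in one of the following cases.
\begin{enumerate}
\item For some $c>0$, we have $T^w(r)\sim c\log{1\over1-r}$ for all transcendental leaves. Each component of $\Gamma$ has a strictly positive coefficient in $T_\Fc$.
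\item $T^w(r)$ is comparable to $\log^2{1\over1-r}$ for all transcendental leaves. On a blow-up of $Y$, $\Fc$ is a Riccati foliation whose invariant fibers $F_j$ have local models $x\partial_x+\lambda_jy\partial_y$, with $F_j$ over $x=0$. The current $T_\Fc$ is proportional to the image of $\sum|\Im\lambda_j|\,[F_j]$.
\end{enumerate}
\end{theorem}

Generic homogeneous vector fields belong to case (2). For them the line at infinity has coefficient zero.

Let us describe the coefficients in Corollary \ref{cor_hyp} when the invariant curves $V_1,\ldots,V_m$ are smooth. If $p\in V_i$ is singular with Camacho--Sad index $\lambda$, put $\theta:=\pi-|\arg\lambda|$. For $v\in\C^m$, put $v_p:=v_j$ if the other separatrix at $p$ lies in $V_j$, and $v_p:=0$ otherwise. Define a matrix $M(z)$ by
\begin{equation} \label{e:M}
(M(z)v)_i:=\sum_{p\in V_i}|\lambda|\,{z\sin\theta\over\sin(z\theta)}\Big(|\lambda|^{-z}v_p-\cos(z\theta)\,v_i\Big).
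\end{equation}
With $A_j:=(d-1)\deg V_j$, the coefficients are proportional to the masses of positive measures $\mu_1,\ldots,\mu_m$ on $(0,\infty)$ which satisfy
\begin{equation} \label{e:diff}
\sum_iM_{ij}(z)\int s^{z-1}d\mu_i(s)=\int A_js^zd\mu_j(s),\qquad 1\leq j\leq m.
\end{equation}
Proposition \ref{prop_unique} gives the precise sense in which this system determines them. We do not obtain a closed formula for its solution, nor a speed of convergence.

The idea of the proof is the following. Most of a disc of hyperbolic radius $R$ in a leaf lies at distance $e^{-sR}$ from one of the curves $V_i$, with $s$ of order 1. The measure $\mu_i$ is the limit distribution of $s$, after a Laplace transform in $R$. Near a hyperbolic point, the leaves are sectors, as in \cite{FS2,DS}, and they carry mass from one separatrix to the other. Jensen's formula, applied to functions which are harmonic on these sectors, yields \eqref{e:diff}. Equations of this type are known for the moments of self-similar Markov processes \cite{Lamperti,BY}, and our uniqueness proof uses this point of view. To handle arbitrary singularities, we rely on the birational theory of McQuillan and Brunella \cite{McQ2,Br1,Br2}, and we adapt McQuillan's tautological inequality \cite{McQ1}.

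Section \ref{s:limit} finds the curves which can occur in a limit current. Section \ref{s:poincare} deals with the Poincar\'e metric. We derive \eqref{e:diff} in Section \ref{s:height}, and prove uniqueness, hence case (1), in Section \ref{s:unique}. The last section treats case (2) and concludes the proofs.

\section{Limit currents after reduction of the singularities} \label{s:limit}

We work under the hypotheses of Theorem \ref{th_main}, so $Y$ is projective. An {\it invariant curve} will be compact and irreducible. The Camacho--Sad formula \cite{CS} expresses the self-intersection of a smooth invariant curve as the sum of the indices of the singular points on it. In particular, each component of $\Gamma$ contains a singular point. Hence $\Fc$ has no meromorphic first integral, and there are only finitely many invariant curves \cite{Jouanolou}.

By Seidenberg's theorem \cite[Ch.~1]{Br1}, there is a composition $\pi:X\to Y$ of blow-ups over the singular points with the following properties. The lifted foliation, still denoted by $\Fc$, has reduced singularities. Its invariant curves are smooth. The union $\Delta$ of the non-invariant exceptional curves is smooth and everywhere transverse to $\Fc$. We replace $\Gamma$ by its total transform, which satisfies the same hypotheses. Let $E$ be the singular set in $X$, let $\omega$ now be a K\"ahler form on $X$, and put
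$$K:=K_\Fc+\Delta,$$
where $K_\Fc$ is the canonical divisor of $\Fc$. The transcendental leaves in $Y$ are those in $X\setminus(E\cup\Delta)$.

Each $p\in E$ is the center of a small bidisc $B_p\subset\{|x|<1,|y|<1\}$ where $\Fc$ is generated by one of the following vector fields, see \cite{MM,IY,Br1}.
\begin{itemize}
\item {\it Saddle:} $Z=x\partial_x+\lambda y(1+O(xy))\partial_y$ with $\lambda\in\C\setminus[0,\infty)$. We include the hyperbolic points in this class.
\item {\it Node:} $Z=x\partial_x+\lambda y\partial_y$ with $\lambda>0$ irrational.
\item {\it Saddle-node:} $Z=(x+O(y))\partial_x+y^{k+1}\partial_y$ with $k\geq1$.
\end{itemize}
In the first two cases, the indices of $\{y=0\}$ and $\{x=0\}$ are $\lambda$ and $1/\lambda$. We exchange $x$ and $y$ when necessary so that the curve under consideration is $\{y=0\}$. At a saddle-node, $\{y=0\}$ is the strong separatrix, of index 0, and the weak separatrix is a formal graph $x=\widehat x(y)$. The bidiscs are disjoint, avoid $\Delta$, and meet invariant curves only along separatrices. We always write
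$$a:=-\log|x|,\qquad b:=-\log|y|.$$

Let $0\leq\psi_p\leq1$ be a cut-off function supported in $B_p$ and equal to 1 near $p$. Fix a smooth convex function $\chi$ with $\chi(u)=\max(u,0)$ for $|u|\geq1$. Put $\rmin(u,v):=u-\chi(u-v)$ and $\chi_0(u):=\chi(u-u_0)$, where $u_0$ is a large constant. Fix also a smooth increasing function $\varrho$, equal to 0 on $(-\infty,1/2]$ and to 1 on $[1,\infty)$. Identities and inequalities between forms are understood along the leaves.

Fix a transcendental leaf $L_w$ and a universal covering $\phi$, defined on $\D$ or $\C$, with $\phi(0)=w$. Constants may depend on $w$. Let $G[r]:=\phi_*[\log^+(r/|\zeta|)]$ and let $\nu[r]$ be the image of the Haar probability measure of $\{|\zeta|=r\}$. In what follows, $(G,\nu)$ is such a pair, or an average of such pairs with $G$ of finite mass, and
$$t:=1+\|G\|.$$
Jensen's formula reads
\begin{equation} \label{e:jensen}
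\la G,\ddc u\ra=\la\nu,u\ra-u(w).
\end{equation}
For $G[r]$, it holds whenever $u\circ\phi$ is continuous and is locally a difference of subharmonic functions. In our applications the integrals converge absolutely, with bounds $O(t)$, so the formula passes to averages. A {\it limit current} is a cluster value of $G/t$ as $t\to\infty$. It is positive, $\ddc$-closed, directed and of mass 1.

\begin{lemma} \label{lemma_basic}
Let $q\geq1$ be smooth on $L_w$, with $\ddc q\leq c\,\omega$ for some constant $c$. Then, for $0<\epsilon<1$,
$$\la\nu,q\ra+\la G,|\ddc q|\ra+\la G,q^{-1-\epsilon}dq\wedge\dc q\ra\lesssim t.$$
\end{lemma}
\proof
Apply \eqref{e:jensen} to the positive functions $q$ and $q^{1-\epsilon}$.
\endproof

For a curve $C$, let $\sigma_C\geq0$ be minus the logarithm of the norm of its defining section, for a smooth metric. We choose $\sigma_C=b$ in each bidisc where $C=\{y=0\}$. Outside $C$, the form $\ddc\sigma_C$ is a smooth representative of the class of $C$.

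\begin{lemma} \label{lemma_curves}
Every limit current is a combination $T=\sum c_C[C]$ of invariant curves, and its class is nef.
\end{lemma}
\proof
By \cite[Th.~2.6]{DNS2}, any directed positive $\ddc$-closed current is the sum of a combination of invariant curves and of a current $T'$ of the same kind, which has a nef class and no mass on any leaf. By \cite[Th.~5.1]{DS}, the class of such a current $T'$ is orthogonal to each invariant curve on which the singular points are hyperbolic. So it is orthogonal to a divisor of positive square, and the Hodge index theorem gives $T'=0$. Finally, \eqref{e:jensen} applied to $\sigma_C$ gives $T\cdot C\geq0$ for each invariant curve $C$.
\endproof

We call an invariant curve {\it weak} if it contains the weak separatrix of a saddle-node.

\begin{lemma} \label{lemma_weak}
If $C$ is weak, then $c_C=0$ for every limit current.
\end{lemma}
\proof
Change the coordinate $x$ so that $C=\{x=0\}$ at the saddle-node. Then $Zx=x(1+O(y))$, and $|db|\lesssim e^{-b}|da|$ along the leaves. For large $n$, consider
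$$u:=\varrho(a/n)\,\rmin\big(\chi_0(b),\log a\big),$$
extended by zero. We have $|u|\lesssim\log(2+\sigma_C)$, so $\la\nu,u\ra=o(t)$ by Lemma \ref{lemma_basic} and concavity. We claim that
$$\ddc u=\varrho(a/n)\,\ddc\chi_0(b)+\one_{\{a\geq n/2\}}\,O\big(a^{-5/4}da\wedge\dc a+a^{-1/4}\omega\big).$$
Where the two arguments of $\rmin$ differ by at most 1, we have $|db|\lesssim|da|/a$. So the error terms are bounded by $a^{-2}(\log a)|da|^2+a^{-1}|da||db|$. If $b\geq{1\over4}\log a$, the last product is $O(a^{-5/4}|da|^2)$. Otherwise $|db|^2\lesssim a^{1/2}\omega$, and we bound the product by $a^{-5/4}|da|^2+a^{-3/4}|db|^2$. This proves the claim.

By Lemma \ref{lemma_basic}, the error has integral $O(n^{-1/8}t)$ against $G$. The main term is a smooth positive form with integral 1 on $C$. Hence $c_C\lesssim n^{-1/8}$, and $n$ is arbitrary.
\endproof

\begin{definition} \rm
Let $V_1,\ldots,V_m$ be the non-weak invariant curves which can be joined to a component of $\Gamma$ by a chain of non-weak invariant curves, consecutive ones meeting at a saddle. Denote by $V\supset\Gamma$ their union. A saddle of $V$ is {\it free} if only one of its separatrices lies in $V$. The {\it height} over a non-weak invariant curve $C$ is
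$$s_C:=\chi_0\Big(\sigma_C-\sum_{\text{nodes }p\in C}\lambda\,\psi_p\,a\Big),$$
and we write $s_i:=s_{V_i}$.
\end{definition}

The function $s_C$ is smooth outside $C$ and supported near $C$. Near a node of $C$, it depends only on the first integral $b-\lambda a$, and it vanishes near the punctured separatrix $\{x=0\}$. Near the other singular points of $C$, it equals $b-u_0$. Thus $\ddc s_C$ agrees along the leaves with a smooth form which vanishes near $E$.

Let $I(C,C')$ be the integral of this form on a non-weak invariant curve $C'$. For $C'\neq C$, it is the number of saddles in $C\cap C'$. By the Camacho--Sad formula,
\begin{equation} \label{e:CS}
I(C,C)=C^2-\sum_{\text{nodes }p\in C}\lambda=\sum_{\text{saddles }p\in C}\Re\lambda.
\end{equation}
So $I$ is a symmetric bilinear form, and $I(D,D)\leq D^2$ for effective $D$. Formula \eqref{e:jensen} applied to $s_C\geq0$ gives
\begin{equation} \label{e:nef}
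I(C,T)\geq0\quad\text{for every limit current }T.
\end{equation}

\begin{proposition} \label{prop_support}
Every limit current has the form $\sum c_i[V_i]$.
\end{proposition}
\proof
Let $T'$ be the part of $T$ carried by the curves outside $V$. These curves are not weak, by Lemma \ref{lemma_weak}, so they contain no saddle of $V$. Hence $T'^2\geq I(T',T')=I(T',T)\geq0$. They are also disjoint from $\Gamma$, so $T'=0$ by the Hodge index theorem.
\endproof

\section{The Poincar\'e metric near the invariant curves} \label{s:poincare}

On a transcendental leaf covered by the disc, let $\omega_P$ be the form which lifts to $-\ddc\log(1-|\zeta|^2)$. It is the hyperbolic area form divided by $2\pi$. We need to know how $G\wedge\omega_P$ is shared among the curves $V_i$.

\begin{lemma} \label{lemma_orbifold}
There are a $\Q$-divisor $K^+$, with $K-K^+$ effective, and smooth forms $\omega_i\geq0$ on $V_i\setminus(E\cup\Delta)$ such that:
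\begin{enumerate}
\item the integral $A_i$ of $\omega_i$ equals $K^+\cdot V_i$;
\item the upper limit of $\omega_P/\omega$ at any point of $V_i\setminus(E\cup\Delta)$ is at most $\omega_i/\omega$;
\item if $K$ is big, the intersection form is negative definite on the curves $V_i$ with $A_i=0$.
\end{enumerate}
\end{lemma}
\proof
We run McQuillan's contraction procedure on the components of $V$, see \cite{McQ2,Br2} and \cite[Ch.~8]{Br1}. At each stage, near a contracted point, the foliation is the quotient of a regular one by a finite cyclic group, and the leaf through this point lies in the image of $V$. If $C$ is a remaining component, removing from it $\Delta$ and the singular points of the foliation gives an orbifold $C^*$. Since $C$ is not weak, $K\cdot C=-\chi_{\rm orb}(C^*)$.

The curve $C$ contains a saddle, because it lies in $\Gamma$ or is joined to $\Gamma$ through saddles. So if $K\cdot C<0$, then $C^*$ is a plane with at most one cone point. Its saddle has finite holonomy, hence negative rational index. Therefore $C$ is disjoint from $\Gamma$, and the other separatrix lies in $V$. By the results just quoted, such a curve can be contracted to a point of the above type. The other components remain joined to $\Gamma$.

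The procedure ends with a morphism $\varpi:X\to X'$. Put $K^+:=\varpi^*\varpi_*K$. Each contraction is $K$-negative, so $K-K^+$ is effective. If $V_i$ is not contracted and $V_i^*$ is hyperbolic, let $\omega_i$ be its orbifold Poincar\'e form. Otherwise, put $\omega_i:=0$. The Gauss--Bonnet formula gives (1).

If $V_i$ is not contracted, any relatively compact disc in the universal cover of $V_i^*$ can be pushed to the nearby leaves, so (2) follows from the Schwarz lemma. Near a contracted point, $\omega_P$ is bounded in the orbifold chart. The plaques near a regular point of a contracted curve have images of small diameter in that chart, and Cauchy's inequality gives (2) in this case too.

If (3) failed, the Perron--Frobenius theorem would give a non-zero nef effective real divisor $D$ supported on these curves. Then $D':=\varpi^*\varpi_*D$ has the same properties, and $K\cdot D'=K^+\cdot D'=0$. This is impossible when $K$ is big.
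\endproof

We turn to the singular points. Let $\Theta$ be the area form on the leaves given by a smooth metric on the line bundle $-K$. Near $p\in E$, the vector field $Z$ has length comparable to 1 for this metric.

Fix an integer $N\geq2$. Implicit constants may depend on $N$. At a saddle or a node, put $q_p:=-\log\|(x,y)\|$. At a saddle-node, let $x_N$ be $x$ minus the Taylor polynomial of degree $N$ of $\widehat x(y)$. Then $Zx_N=x_N(1+O(y))+O(y^{N+1})$. Put
$$a_N:=-\log|x_N|,\qquad q_p:=\rmin(Nb,a_N+1),\qquad H_p:=\{\psi_p=1,\ a_N>Nb\}.$$
In all cases, $-q_p$ is plurisubharmonic and is smooth outside $p$. On the horn $H_p$ we have
\begin{equation} \label{e:horn}
q_p=Nb\qquad\text{and}\qquad\Theta\lesssim e^{(2k+2)q_p/N}\omega.
\end{equation}
Outside the horn and close to $p$, we have $da_N\wedge\dc a_N\asymp\Theta$ and $db\wedge\dc b\lesssim|y|^2\Theta$.

Let $H$ be the union of the horns, and let $q:=\sigma_\Delta+\sum\psi_pq_p+{\rm const}\geq1$. We claim that
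\begin{equation} \label{e:Theta}
\int_{X\setminus H}q^{-3/2}\,G\wedge\Theta\lesssim t.
\end{equation}
Near $\Delta$, the saddles and the nodes, $\Theta\lesssim dq\wedge\dc q+|\ddc q|$, and Lemma \ref{lemma_basic} applies. Near a saddle-node, apply that lemma to $\psi_p\rmin(2Nb,a_N)$ plus a constant. This function differs from $a_N$ by a constant outside the horn, close to $p$. The claim follows.

At a saddle-node, write $\ddc(\psi_pq_p)=\psi_p\ddc q_p+\alpha_p$. The form $\alpha_p$ is smooth, with integral 1 on the strong separatrix. By Lemma \ref{lemma_weak}, limit currents are multiples of this separatrix in $B_p$. So there is a constant $c_*$ {\it independent of $N$} such that, as $t\to\infty$,
\begin{equation} \label{e:SN}
\la\nu,\psi_pq_p\ra+\la G,-\psi_p\ddc q_p\ra=\la G,\alpha_p\ra+O(1)\leq(c_*+o(1))\,t.
\end{equation}

The flow of $Z$ from a point $z$ near $p$ exists for complex times of modulus at most $c|\log{\rm dist}(z,p)|$, for some $c>0$. Near $\Delta$, the leaves contain punctured discs. As in \cite{DNS1,Chen}, the Schwarz lemma therefore gives
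\begin{equation} \label{e:schwarz}
\omega_P\lesssim q^{-2}\Theta.
\end{equation}

\begin{lemma} \label{lemma_atoms}
Assume that $L_w$ is covered by the disc. For each $\epsilon>0$, there is a neighbourhood of $E\cup\Delta$ on which $G\wedge\omega_P$ has mass at most $\epsilon t$ when $t$ is large.
\end{lemma}
\proof
By \eqref{e:Theta} and \eqref{e:schwarz}, the mass of $\{q\geq n\}\setminus H$ is $O(n^{-1/2}t)$. It remains to consider a horn $H_p$.

Let $u$ be the logarithm of the length of $Z$ for the Poincar\'e metric of the leaves of $\Fc|_{B_p}$. Then $\ddc u\geq\omega_P$, and $u$ is bounded above on the support of $\psi_p$. The Schwarz lemma applied to $y$ gives $u\geq-(k+1)b-O(1)$. Put
$$v:=\max\Big(u,\ c-{k+2\over N}\,q_p\Big),$$
with $c$ so large that the second function is the larger one near the support of $d\psi_p$. The function $v$ is subharmonic on the leaves and bounded above on the support of $\psi_p$. By \eqref{e:horn}, it equals $u$ on $H_p\cap W$ for some neighbourhood $W$ of $p$. Formula \eqref{e:jensen} for $\psi_pv$, together with \eqref{e:SN}, gives
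$$\int_{H_p\cap W}G\wedge\omega_P\leq{k+2\over N}\la G,\alpha_p\ra+O(1)\leq\Big({(k+2)c_*\over N}+o(1)\Big)t.$$
We conclude by choosing first $N$, and then $n$, large enough.
\endproof

When $\phi$ is defined on $\D$, we use the hyperbolic radius $R$ and write $(G_R,\nu_R)$ for the pair of radius $r=\tanh(R/2)$. In polar coordinates,
\begin{equation} \label{e:polar}
G_R\wedge\omega_P=\int_0^Rk_R(R')\,\nu_{R'}\,dR',\qquad k_R(R'):=\sinh R'\,\log{\tanh(R/2)\over\tanh(R'/2)}.
\end{equation}
The function $k_R$ and the integral $\int_0^R|k_R-1|$ are bounded uniformly in $R$. Moreover, $k_R\gtrsim1$ on $[1,R-1]$.

Let $c_1(K)$ be the curvature form associated with $\Theta$. The derivative $\phi'$ is a holomorphic section of $\phi^*(-K)$ without zeros, so
\begin{equation} \label{e:curv}
\tfrac12\ddc\log(\Theta/\omega_P)=c_1(K)-\omega_P.
\end{equation}
With \eqref{e:jensen} and \eqref{e:schwarz}, this yields a form of Chen's estimate \cite{Chen}:
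\begin{equation} \label{e:lower}
R\leq\la G_R,c_1(K)\ra+O(1).
\end{equation}

{\it Until the end of Section \ref{s:unique}, we assume that $K$ is big.} The next two proofs are variants of the tautological inequality \cite{McQ1}. Let $\Omega$ be equal to $q^{-3/2}\Theta$ outside $H$ and to $\omega$ on $H$. By \eqref{e:horn}--\eqref{e:SN} and Lemma \ref{lemma_basic},
\begin{equation} \label{e:Omega}
\la G,\Omega\ra\lesssim t\qquad\text{and}\qquad\big\la\nu,\tfrac12\log(\Theta/\Omega)\big\ra\leq(c_{**}/N+o(1))\,t,
\end{equation}
with $c_{**}$ independent of $N$.

\begin{proposition} \label{prop_growth}
The leaf $L_w$ is covered by the disc, and $\|G_R\|\asymp R$ for $R\geq1$.
\end{proposition}
\proof
A nef current $T=\sum c_i[V_i]$ of mass 1 satisfies $K\cdot T\geq K^+\cdot T=\sum A_ic_i$. This number is positive by Lemma \ref{lemma_orbifold}(3). By compactness, it is larger than a fixed $c_0>0$. Choose $N$ with $c_{**}/N<c_0/2$.

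Let $J(r)$ be the mean over $\{|\zeta|=r\}$ of the Euclidean density of $\phi^*\Omega$. Half the logarithm of the Euclidean density of $\phi^*\Theta$ is a potential of $\phi^*c_1(K)$. So Jensen's formula, \eqref{e:Omega} and concavity give
$$(c_0+o(1))\,t\leq\la G[r],c_1(K)\ra\leq\tfrac12\log J(r)+(c_0/2+o(1))\,t.$$
We now apply the calculus lemma of Nevanlinna theory \cite[Ch.~2]{Hayman} to $\la G[r],\Omega\ra\lesssim t$.

If $\phi$ is defined on $\C$, it gives $\log J(r)\lesssim\log t+\log r$ outside a set of finite length. Then $t=O(\log r)$ and $\phi$ is rational, a contradiction. On $\D$, it gives $\log J(r)\lesssim\log t+R$ for $R$ outside a set of finite length. Since $t$ increases with $R$, we get $t=O(R)$ for all $R\geq1$. The lower bound is \eqref{e:lower}.
\endproof

For small $\delta>0$, we can now define
$$G^\delta:=\int_0^\infty\delta e^{-\delta R}G_R\,dR,\qquad\nu^\delta:=\int_0^\infty\delta e^{-\delta R}\nu_R\,dR.$$
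We have $\|G^\delta\|\asymp1/\delta$. By \eqref{e:polar}, the measure $\nu^\delta-\delta G^\delta\wedge\omega_P$ has total variation $O(\delta)$.

\begin{proposition} \label{prop_clock}
Let $\delta\to0$ along a sequence such that $\delta G^\delta\to T=\sum c_i[V_i]$. Then $\sum A_ic_i=1$. If $0\leq f_\delta\leq1$ are Borel functions with $\delta f_\delta G^\delta\to\sum c_i'[V_i]$ on $X\setminus E$, then $\la\nu^\delta,f_\delta\ra\to\sum A_ic_i'$.
\end{proposition}
\proof
The function $\omega_P/\omega$ is locally bounded outside $E\cup\Delta$. So Lemmas \ref{lemma_orbifold}(2) and \ref{lemma_atoms} give
\begin{equation} \label{e:usc}
\limsup\la\nu^\delta,f_\delta\ra\leq\sum A_ic_i'.
\end{equation}
For $f_\delta=1$, this reads $1\leq\sum A_ic_i$.

The lower bound on $k_R$ shows that $\la\nu^\delta,\Omega/\omega_P\ra\lesssim1+\delta\la G^\delta,\Omega\ra=O(1)$. By \eqref{e:curv}, \eqref{e:Omega} and concavity, we obtain $K\cdot T\leq1+c_{**}\|T\|/N$. As $N$ is arbitrary, $\sum A_ic_i\leq K\cdot T\leq1$. This proves the first assertion. The second follows from \eqref{e:usc}, applied to $f_\delta$ and to $1-f_\delta$.
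\endproof

\section{Distribution of the heights} \label{s:height}

Choose a smooth positive $(1,1)$-form $\beta_i$, supported in a small ball around a regular point of $V_i$, with integral 1 on $V_i$. The distribution of the height over $V_i$ is the measure
$$\mu_i^G:=(s_i)_*(G\wedge\beta_i)\quad\text{on }[0,\infty).$$
At a saddle, put $\theta:=\pi-|\arg\lambda|\in[0,\pi)$. Fix $0<\eta<1/2$ such that $(1+\eta)\theta<\pi$ for all saddles. The first lemma shows that the choice of $\beta_i$ does not matter at large scales.

\begin{lemma} \label{lemma_average}
Let $\alpha$ be a smooth $(1,1)$-form vanishing near $E$, and let $n\geq1$. Let $g$ be a smooth function vanishing on $[0,1/2]$, with $|g|\leq1$ and $|g^{(l)}(s)|\leq n^{-\eta}s^{\eta-l}$ for $l=0,1,2$. Then
$$\la G,g(s_i)\alpha\ra=\Big(\int_{V_i}\alpha\Big)\int g\,d\mu_i^G+O(1+tn^{-\eta}).$$
\end{lemma}
\proof
Subtracting a multiple of $\beta_i$, we may assume that $\alpha=\ddc u$ on $V_i$. Extend $u$ smoothly to $X$, as a function of $x$ alone near each point of $E\cap V_i$. Then $\alpha-\ddc u$ vanishes near these points. Since $V_i$ is invariant, this form is $O(e^{-s_i}\omega)$ along the leaves. We also have $\ddc s_i=O(\omega)$. Bounding the cross term by the Cauchy--Schwarz inequality, we get
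$$\ddc\big(g(s_i)u\big)=g(s_i)\alpha+n^{-\eta}\,O\big(\omega+(1+s_i)^{2\eta-2}ds_i\wedge\dc s_i\big).$$
The function $g(s_i)u$ is bounded, so \eqref{e:jensen} and Lemma \ref{lemma_basic} give the result.
\endproof

For $0\leq\gamma<1$, let $\Sc_\gamma$ be the space of smooth maps $f=(f_i):[0,\infty)\to\R^m$ which vanish near 0 and satisfy $f^{(l)}(s)=O(s^{\gamma-l})$ for all $l$. Let $p\in V_i$ be a saddle. Put $f_p:=f_j$ if $\{x=0\}\subset V_j$, and $f_p:=0$ if $p$ is free. We solve in the quadrant $\{a,b\geq0\}$ the problem
\begin{equation} \label{e:dirichlet}
(\partial_a^2+2\Re\lambda\,\partial_a\partial_b+|\lambda|^2\partial_b^2)F_p=0,\qquad F_p(0,b)=f_i(b),\quad F_p(a,0)=f_p(a).
\end{equation}

If $\lambda<0$, we take $F_p$ affine on the segments where $b-\lambda a$ is constant. If $\lambda\notin\R$, define $\xi\in\C$ by $a=\Re\xi$ and $b=\Re(\lambda\xi)$. The quadrant becomes a sector of angle $\theta$, and the equation says that $F_p$ is harmonic in $\xi$. In the coordinate $\log\xi$, the sector is a strip of width $\theta$, and we take the Poisson integral. Its kernel decays exponentially with rate $\pi/\theta>1+\eta$. So in both cases, with $\rho:=a+b$, we have up to the boundary
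\begin{equation} \label{e:symbol}
|\partial^lF_p|\lesssim\rho^{-l}\min(\rho^{1+\eta},\rho^\gamma)\qquad\text{for all }l\geq0.
\end{equation}

Define
$$(\Lc f)_i(s):=\sum_{\text{saddles }p\in V_i}(\partial_aF_p+\Re\lambda\,\partial_bF_p)(0,s).$$
By \eqref{e:symbol}, this function tends to 0 at 0 and at infinity. For $\lambda<0$, the term of index $p$ is
\begin{equation} \label{e:kernel0}
{|\lambda|\over s}\big(f_p(s/|\lambda|)-f_i(s)\big).
\end{equation}
For $\lambda\notin\R$, it is the inner normal derivative in the coordinate $\xi$. On the two sides of the sector, we have $b=|\xi||\lambda|\sin\theta$ and $a=|\xi|\sin\theta$ respectively. The Poisson formula for the strip shows that this term equals
\begin{equation} \label{e:kernel}
{\pi|\Im\lambda|\over4\theta^2s}\bigg({\rm p.v.}\!\int_\R{f_i(se^u)-f_i(s)\over\sinh^2(\pi u/2\theta)}\,du+\int_\R{f_p(se^u/|\lambda|)-f_i(s)\over\cosh^2(\pi u/2\theta)}\,du\bigg).
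\end{equation}

These formulas also make sense for $f=s^zv$ with $|\Re z|<1+\eta$ and $v\in\C^m$. Separation of variables gives
$$\Lc(s^zv)=s^{z-1}M(z)v,$$
where $M(z)$ is defined by \eqref{e:M}. The sum there is over the saddles of $V_i$, and $z\sin\theta/\sin(z\theta)$ means 1 when $\theta=0$.

For $0\leq\gamma\leq1$, the matrix $M(\gamma)$ is irreducible, with non-negative entries off the diagonal. By the Perron--Frobenius theorem, its eigenvalue $\Lambda(\gamma)$ of largest real part is real and simple, with a positive eigenvector $v(\gamma)$. The row sums of $M(0)$ are non-positive, so $\Lambda(0)\leq0$. By \eqref{e:CS}, $M(1)$ is the matrix of $I$, which agrees with the intersection form on the components of $\Gamma$. So $\Lambda(1)>0$. We denote by $\kappa$ the largest zero of $\Lambda$ in $[0,1)$.

Let $n_i$ be the number of saddle-nodes on $V_i$, and put
$$(\Lc_Nf)_i(s):=(\Lc f)_i(s)-{n_i\over N}\,{f_i(s)\over s}.$$
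The following proposition is the main computation of the paper.

\begin{proposition} \label{prop_formula}
Fix $f\in\Sc_\gamma$ and $N$. For large $n$, there are smooth functions $\Phi_n$ on $L_w$ with $|\Phi_n|\lesssim\sum(s_i/n)^\gamma$, such that $\Phi_n-\sum f_i(s_i/n)\to0$ uniformly outside any neighbourhood of $E$, and
$$n\la\nu,\Phi_n\ra=\sum_i\int(\Lc_Nf)_i(s/n)\,d\mu_i^G(s)+\Ec+O(1+tn^{-\eta}).$$
Here $\Ec\geq0$ if $f\geq0$. Moreover, $|\Ec|\leq(c_f/N+o(1))\,t$ as $t\to\infty$, uniformly in $n$, with $c_f$ independent of $N$.
\end{proposition}
\proof
Outside the bidiscs of the saddles and saddle-nodes of $V$, put $\Phi_n:=\sum f_i(s_i/n)$. In this region, $ds_i\wedge\dc s_i=O(\omega)$, because $V_i$ is invariant and $s_i$ is constant on the leaves near the nodes. Hence
\begin{equation} \label{e:thick}
n\,\ddc\Phi_n=\sum f_i'(s_i/n)\,\ddc s_i+O(\omega/n).
\end{equation}

\smallskip\noindent{\it Saddles.} At a saddle $p\in V_i$, put
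$$F^n(a,b):=n\,\varrho(a+b)\,F_p(a/n,b/n),\qquad n\Phi_n:=F^n(\chi_0(a),\chi_0(b)).$$
If $p$ is free, we set $\Phi_n:=0$ on $\{x=0\}$. Near the boundary of $B_p$, this agrees with the previous definition. By \eqref{e:symbol}, we have $|\partial^lF^n|\lesssim n^{-\eta}\rho^{1+\eta-l}$, and the first derivatives of $F^n$ are bounded. At a free saddle, we also have $|F_p|\lesssim b\rho^{\gamma-1}\leq b^\gamma$. The first two properties of $\Phi_n$ follow in $B_p$.

Consider the terms of $n\,\ddc\Phi_n$ which contain second derivatives of $F^n$. Where $\min(a,b)\leq u_0+1$, they are $O(n^{-\eta}\omega)$. Elsewhere, \eqref{e:dirichlet} and the expression of $Z$ show that their sum is $O(n^{-\eta}|xy|\Theta)$, which is again $O(n^{-\eta}\omega)$. Since $\chi_0\leq1$ on the support of $\chi_0''$, we obtain
\begin{equation} \label{e:saddle}
n\,\ddc\Phi_n=\partial_aF^n(0,s_i)\,\ddc\chi_0(a)+\partial_bF^n(\chi_0(a),0)\,\ddc\chi_0(b)+O(n^{-\eta}\omega).
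\end{equation}
If $p$ is not free, the second term is the analogue of the first for the other branch of $V$. If $p$ is free, we include its integral in $\Ec$. This term is then bounded and supported in a fixed compact set disjoint from $V$, so its integral is $o(t)$ by Proposition \ref{prop_support}. It is non-negative when $f\geq0$, because $F^n$ is then non-negative and vanishes for $b=0$.

\smallskip\noindent{\it Saddle-nodes.} At a saddle-node $p\in V_i$, put
$$n\Phi_n:=h(b)\Big(b-{\psi_pq_p\over N}\Big),\qquad\text{where}\quad h(b):={n\over b}\,f_i(s_i/n).$$
The function $h$ is supported in $\{b\geq cn\}$ for some $c>0$. It satisfies $|h^{(l)}|\lesssim b^{-l}$, with constants independent of $N$. The first two properties of $\Phi_n$ are again clear.

Where $\psi_p=1$, the function $b-q_p/N$ is $O(b)$ and vanishes on the horn. So the terms containing derivatives of $h$ are $O(|y|\Theta)$ and are supported in $\{b\geq cn\}\setminus H_p$. As $q\leq Nb+O(1)$, their integral is $O(e^{-cn/2}t)$ by \eqref{e:Theta}. Where $\psi_p<1$, these terms are $O(\omega/n)$. The remaining part of $n\,\ddc\Phi_n$ is
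\begin{equation} \label{e:saddlenode}
-{h\over N}\,\alpha_p-{h\over N}\,\psi_p\,\ddc q_p.
\end{equation}
We include the integral of the second term in $\Ec$. It has the required sign, and the required size by \eqref{e:SN}.

\smallskip\noindent{\it Conclusion.} Apply Lemma \ref{lemma_average} to the remaining main terms of \eqref{e:thick}, \eqref{e:saddle} and \eqref{e:saddlenode}. The forms $\ddc\chi_0(a)$ and $\alpha_p$ have integral 1 on $V_i$, and the integral of $\ddc s_i$ is given by \eqref{e:CS}. So, up to $O(n^{-\eta})$, the function integrated against $\mu_i^G$ is
$$\sum_{\text{saddles }p\in V_i}\big(\Re\lambda\,f_i'(s/n)+\partial_aF_p(0,s/n)\big)-{n_i\over N}\,{f_i(s/n)\over s/n}=(\Lc_Nf)_i(s/n).$$
Since $n\Phi_n(w)=O(1)$, the proposition follows from \eqref{e:jensen}.
\endproof

We first deduce that the heights much smaller than $t$ carry little mass.

\begin{lemma} \label{lemma_tight}
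For $\kappa<\gamma<1$ and $0<\epsilon<1$, we have $\limsup_{t\to\infty}t^{-1}\mu_i^G([0,\epsilon t])\lesssim\epsilon^{1-\gamma}$.
\end{lemma}
\proof
Normalize $v=v(\gamma)$ so that $v_i\geq3$ for all $i$. Put $j(u):=\chi(u-2)$ and $f_i(s):=j(v_is^\gamma)$. The function $j$ is convex with $j(0)=0$. So \eqref{e:kernel0}, \eqref{e:kernel} and the inequality $j(u)\leq uj'(u)$ give
$$(\Lc_Nf)_i(s)\geq j'(v_is^\gamma)\,\big(\Lambda(\gamma)-n_i/N\big)\,v_is^{\gamma-1}.$$
Fix $N$ so large that $\Lambda(\gamma)>n_i/N$ for all $i$. By Lemma \ref{lemma_basic} and concavity, $\la\nu,\Phi_n\ra\lesssim(t/n)^\gamma$. Since $\Ec\geq0$, Proposition \ref{prop_formula} yields
$$\mu_i^G([n,2n])\lesssim n^{1-\gamma}t^\gamma+tn^{-\eta}.$$
Summing over dyadic $n$ between a large $n_*$ and $\epsilon t$ gives the bound $t(\epsilon^{1-\gamma}+n_*^{-\eta})$. Finally, $\mu_i^G([0,n_*])=o(t)$ by Proposition \ref{prop_support}, and $n_*$ is arbitrary.
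\endproof

\begin{definition} \rm
A {\it positive solution} of \eqref{e:diff} is a family $\mu=(\mu_i)$ of positive measures on $(0,\infty)$, with $\sum A_i\|\mu_i\|=1$, such that $\int(s^{\gamma-1}+A_is)\,d\mu_i<\infty$ for $\kappa<\gamma\leq1$, and such that \eqref{e:diff} holds for $\kappa<\Re z\leq1$.
\end{definition}

\begin{proposition} \label{prop_limit}
Every cluster value of $\delta G^\delta$, as $\delta\to0$, equals $\sum\|\mu_i\|[V_i]$ for some positive solution $\mu$. Moreover, $\|\mu_i\|>0$ for all $i$.
\end{proposition}
\proof
Take a sequence along which $\delta G^\delta\to T=\sum c_i[V_i]$. We may assume that the measures $(\delta s_i)_*(\delta G^\delta\wedge\beta_i)$ converge on $[0,\infty]$ to measures $\overline\mu_i$, of mass $c_i$. Let $\mu_i$ be the restriction of $\overline\mu_i$ to $(0,\infty)$. By Lemma \ref{lemma_tight}, $\overline\mu_i$ has no atom at 0, and $\int s^{\gamma-1}d\mu_i<\infty$ for $\kappa<\gamma\leq1$.

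Let $0\leq g\leq1$ be smooth, zero near 0 and constant near infinity. Lemma \ref{lemma_average} with $n=1/\delta$ shows that $\delta g(\delta s_i)G^\delta\to\la\overline\mu_i,g\ra[V_i]$ on $X\setminus E$. By Proposition \ref{prop_clock},
\begin{equation} \label{e:boundary}
\la\nu^\delta,g(\delta s_i)\ra\to A_i\la\overline\mu_i,g\ra.
\end{equation}
We know that $\la\nu^\delta,\delta s_i\ra=O(1)$. So if $A_i>0$, then $\overline\mu_i$ has a finite first moment and no atom at infinity.

Now let $f$ have compact support, and apply Proposition \ref{prop_formula} with $n=1/\delta$. The functions $\Phi_n$ are uniformly bounded. By Lemma \ref{lemma_atoms} and \eqref{e:boundary}, $\la\nu^\delta,\Phi_n\ra$ tends to $\sum A_i\int f_i\,d\mu_i$. Letting $\delta\to0$ and then $N\to\infty$, we obtain
$$\sum_i\int(\Lc f)_i\,d\mu_i=\sum_iA_i\int f_i\,d\mu_i.$$
By Mellin inversion, $f$ is an integral of functions $s^z\widetilde f(z)$ over any line $\Re z=\gamma\in(\kappa,1]$, with $\widetilde f$ rapidly decreasing. On this line $M(z)=O(|z|)$, so Fubini's theorem applies. As $f$ is arbitrary, \eqref{e:diff} follows.

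Write $T=T_0+T_\infty$, where $T_0:=\sum\|\mu_i\|[V_i]$ and $T_\infty$ comes from the atoms at infinity. The current $T_\infty$ only involves curves with $A_j=0$. For such a curve, \eqref{e:diff} at $z=1$ says that $I(V_j,T_0)=0$. Hence, by \eqref{e:nef},
$$T_\infty^2\geq I(T_\infty,T_\infty)=I(T_\infty,T)\geq0.$$
Lemma \ref{lemma_orbifold}(3) gives $T_\infty=0$, and Proposition \ref{prop_clock} gives $\sum A_i\|\mu_i\|=1$.

Finally, if $\mu_j=0$, then \eqref{e:diff} at $z=1$ forces $\mu_i=0$ whenever $V_i$ meets $V_j$ at a saddle. All the measures would then vanish, which is impossible.
\endproof

\section{Uniqueness of the limit distribution} \label{s:unique}

The matrix $M(z)$ and the numbers $A_i$ do not depend on the leaf. So the independence of the limit will follow from the next result.

\begin{proposition} \label{prop_unique}
Equation \eqref{e:diff} has only one positive solution.
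\end{proposition}
\proof
For a family $\sigma=(\sigma_i)$ of signed measures, put $\widehat\sigma(z):=\int s^{z-1}d\sigma$. Let $\|\sigma\|$ be the sum of their total variations, and let $A:={\rm diag}(A_i)$. The equation reads
$${}^tM(z)\,\widehat\mu(z)=\widehat{A\mu}(z+1).$$
The eigenvalue $\Lambda(z)$ and the eigenvector $v(z)$ extend holomorphically to a neighbourhood of $\kappa$. Let $l\geq1$ be the order of vanishing of $\Lambda$ at $\kappa$.

Given two positive solutions $\mu$ and $\mu'$, choose $c>0$ such that $\sigma:=\mu-c\mu'$ satisfies
$$v(\kappa)\cdot\widehat{A\sigma}(\kappa+1)=0.$$
It is enough to show that $\sigma=0$. The function $\widehat{A\sigma}(z+1)$ is holomorphic for $\kappa-1<\Re z<1$, and 0 is a simple eigenvalue of $M(\kappa)$. By the choice of $c$, it follows that $\widehat\sigma$ extends meromorphically near $\kappa$, with a pole of order at most $l-1$.

Let $\gamma=\kappa+\epsilon$ with $\epsilon>0$ small. Write $\Lambda:=\Lambda(\gamma)>0$ and $D:={\rm diag}(v_i(\gamma))$. In the variable $u=\log s$, consider the families of measures on $\R$
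$$\mathfrak m:=\Lambda\,s^{\gamma-1}D\sigma,\qquad\mathfrak g:=(sA-\Lambda)\,\mathfrak m.$$
The equation gives $\Lambda\,v(\gamma)\cdot\widehat\mu(\gamma)=v(\gamma)\cdot\widehat{A\mu}(\gamma+1)=O(1)$, and similarly for $\mu'$. So $\|\mathfrak m\|=O(1)$ and $\|\mathfrak g\|=O(\Lambda)$ as $\epsilon\to0$. It also shows that the Fourier transform of $\mathfrak g$ is that of $\mathfrak m$ multiplied by
$$Q(\tau):=D\,{}^tM(\gamma+i\tau)\,D^{-1}-\Lambda.$$

The columns of $Q(0)$ have sum zero. By \eqref{e:kernel0} and \eqref{e:kernel}, the entries of $Q$ off the diagonal are Fourier transforms of finite positive measures, and $Q_{ii}(\tau)-Q_{ii}(0)$ is a L\'evy--Khintchine exponent. Thus $e^{\mathsf tQ}$, for $\mathsf t\geq0$, is the Fourier transform of the transition kernel $\Pi_{\mathsf t}$ of a process on $\{1,\ldots,m\}\times\R$. The first coordinate of this process is an irreducible Markov chain. The second one follows a L\'evy process depending on the state of the chain, with an additional jump at each change of state. Convolution by $\Pi_{\mathsf t}$ does not increase the norm.

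\smallskip\noindent{\bf Claim 1.} We have $\|s^\gamma DA\sigma\|\leq\|\mathfrak m\|$.

\smallskip
For $\mathsf q>0$, comparing Fourier transforms gives
$$\mathfrak m=\int_0^\infty e^{-\mathsf{qt}}\,\Pi_{\mathsf t}*(\mathsf q\mathfrak m-\mathfrak g)\,d\mathsf t.$$
Hence $\mathsf q\|\mathfrak m\|\leq\|\mathsf q\mathfrak m-\mathfrak g\|$, that is,
$$\sum_i\int\big(|\mathsf q+\Lambda-sA_i|-\mathsf q\big)\,d|\mathfrak m_i|\geq0.$$
Letting $\mathsf q\to\infty$, we get $\|sA\mathfrak m\|\leq\Lambda\|\mathfrak m\|$ by dominated convergence. This is the claim.

\smallskip\noindent{\bf Claim 2.} For each fixed $h\in\R$, we have $\|\delta_h*\mathfrak m-\mathfrak m\|\to0$ as $\epsilon\to0$, where $\delta_h$ is the Dirac mass at $h$.

\smallskip
Say that $V_1\subset\Gamma$, so that $V_1$ contains a hyperbolic point. By \eqref{e:kernel}, the L\'evy measure in state 1 is at least a fixed multiple of the Lebesgue measure on $[1,2]$. Condition on the chain. The position at time $\mathsf t$ then has an independent summand which is a sum of uniform variables on $[1,2]$. Their number has a Poisson law, with mean proportional to the time spent in state 1. It tends to infinity in probability with $\mathsf t$, uniformly for $\gamma$ near $\kappa$.

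High convolution powers of the uniform law are almost invariant in norm under translation by $h$. So $\|\delta_h*\Pi_{\mathsf t}-\Pi_{\mathsf t}\|\to0$ as $\mathsf t\to\infty$, uniformly in $\gamma$. On the other hand,
$$\|\Pi_{\mathsf t}*\mathfrak m-\mathfrak m\|=\Big\|\int_0^{\mathsf t}\Pi_{\mathsf t'}*\mathfrak g\,d\mathsf t'\Big\|=O(\mathsf t\Lambda).$$
The claim follows by letting first $\epsilon\to0$ and then $\mathsf t\to\infty$.

\smallskip
Fix a Schwartz function $\varphi$ of integral 1 whose Fourier transform is supported in a small interval. By Claim 2 and dominated convergence, $\|\varphi*\mathfrak m-\mathfrak m\|\to0$. On this interval, the Fourier transform of $\mathfrak m$ is $\Lambda D\widehat\sigma(\gamma+i\tau)$. Since $\Lambda=O(\epsilon^l)$ and the pole has order at most $l-1$, this function is $O(\epsilon)$ and its derivative is $O(1)$. Carlson's inequality
$$\|k\|_{L^1}^2\lesssim\|k\|_{L^2}\|u\,k(u)\|_{L^2}$$
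and Plancherel's theorem give $\|\varphi*\mathfrak m\|=O(\epsilon^{1/2})$. So $\|\mathfrak m\|\to0$.

By Claim 1 and Fatou's lemma, $A\sigma=0$. The matrix $M(z)$ is invertible for $z\neq\kappa$ near $\kappa$, so the equation gives $\widehat\sigma=0$. Hence $\sigma=0$.
\endproof

\noindent{\bf Proof of Theorem \ref{th_main} when $K$ is big.}
By Propositions \ref{prop_limit} and \ref{prop_unique}, $\delta G^\delta$ converges to $T_*:=\sum\|\mu_i\|[V_i]$, where $\mu$ is the unique positive solution. This current does not depend on $w$.

If $\alpha$ is a smooth positive $(1,1)$-form, the function $U(R):=\la G_R,\alpha\ra$ is non-decreasing and $\delta^2\int_0^\infty e^{-\delta R}U(R)\,dR\to\la T_*,\alpha\ra$. Karamata's Tauberian theorem \cite[XIII.5]{Feller} says that $U(R)/R$ has the same limit. Thus $G_R/R\to T_*$. Since $R\sim\log{1\over1-r}$, we obtain case (1) with $c=\|\pi_*T_*\|$ and $T_\Fc=c^{-1}\pi_*T_*$.
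\hfill$\square$

\section{Riccati foliations and end of the proofs} \label{s:riccati}

Assume now that $K$ is not big. Then $K_\Fc$ is not big either. We use the classification of McQuillan and Brunella \cite{McQ2}, \cite[Ch.~8 and 9]{Br1}. A reduced foliation with $K_\Fc$ not big is, up to birational equivalence, a fibration, a Hilbert modular foliation, a foliation of numerical dimension 0, or a turbulent or Riccati foliation of Kodaira dimension 1.

The negative part of $K_\Fc$ consists of invariant chains with rational indices, so it is disjoint from $\Gamma$. As $\Gamma$ contains a leaf covered by the disc, $K_\Fc$ has positive degree on one of its components. This excludes numerical dimension 0. Among the other types, only Riccati foliations can have a hyperbolic point.

So there is a fibration $g:X\to B$ whose generic fiber is rational and transverse to $\Fc$. Numerically, $K_\Fc$ is a positive multiple of the fiber plus an effective vertical divisor. Since $K$ is not big, $\Delta$ is vertical.

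We use the local models of \cite[Ch.~4]{Br1}. Near a fiber which is not entirely invariant, $\Fc$ is bimeromorphic to a finite cyclic quotient of a product foliation. An invariant fiber $F_j$ meets a horizontal component of $\Gamma$ at a hyperbolic point. So its model is $x\partial_x+\lambda_jy\partial_y$ on $\D\times\P^1$, with $\lambda_j\notin\R$. There is at least one such fiber. After further blow-ups on these fibers, $X$ dominates the models near the $F_j$. This changes neither $L_w$ nor the validity of Lemma \ref{lemma_curves}.

The base is an orbifold $B^*$, with cone points for the cyclic quotients and cusps for the $F_j$. It is hyperbolic because the Kodaira dimension is 1. The map $g\circ\phi$ is an orbifold map to $B^*$. Hence $\phi$ is defined on $\D$, and $\omega_P$ is at least the pull-back of the Poincar\'e form of $B^*$. Near $F_j$, the local leaves are half-planes $\{a>0\}$ or their quotients, so
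$$\omega_P\asymp a^{-2}da\wedge\dc a\ \text{ for }a\geq1/2,\qquad\omega_P\sim a^{-2}da\wedge\dc a\ \text{ as }a\to\infty.$$

Let $\beta$ be a smooth positive form of integral 1 on $B$, supported away from the special points, and put $h(R):=\la G_R,g^*\beta\ra$. The comparison of metrics gives $h(R)\lesssim R$. Numerically, a multiple of the fiber minus $K$ is effective, so \eqref{e:lower} and Jensen's formula give $h(R)\gtrsim R$ for large $R$. Put $\mathcal H(R):=\int_0^Rh\asymp R^2$. Near each $F_j$, we have $\la\nu_R,\varrho(a)a\ra=h(R)+O(1)$ by \eqref{e:jensen}. With \eqref{e:polar}, this gives
\begin{equation} \label{e:cusp}
\la G_R,\varrho(a)\,a^{-1}da\wedge\dc a\ra\sim\mathcal H(R).
\end{equation}

\begin{proposition} \label{prop_riccati}
The currents $G_R/\mathcal H(R)$ converge to ${1\over\pi}\sum_j|\Im\lambda_j|\,[F_j]$, where the fibers are counted with their multiplicities.
\end{proposition}
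\proof
We work near $F_j$ and put $e_j:=|\Im\lambda_j|/\pi$. Define $\xi$ by $a=\Re\xi$ and $b=\Re(\lambda_j\xi)$. It is holomorphic along the leaves. Put $\ell:=\log(|\xi|/a)$, $n:=3\log R$ and
$$u:=e_j\big(na+a\log a-\Re(\xi\log\xi)\big)-\chi(b)+b/2.$$
Then $\ddc u=e_j\,a^{-1}da\wedge\dc a-\ddc\chi(b)$. The difference
$$u-e_j\,a(n-\ell)=e_j\Im\xi\,\arg\xi-\chi(b)+b/2$$
is Lipschitz in $\xi$ and bounded on $\{a=0\}$. So it is $O(a)$ for $a\geq1/2$.

Apply \eqref{e:jensen} to $\varrho(a)\varrho(n-\ell)u$, which is $O(na)$. The derivatives of $\varrho(a)$ contribute $O(nR)$. The cut-off in $\ell$ produces terms $O(a^{-1}da\wedge\dc a)$ supported in $W:=\{a\geq1/2,\ \ell\geq n-1\}$, where $\ell=\infty$ on $\{y=0\}$ and $\{y=\infty\}$. By \eqref{e:polar} and \eqref{e:cusp},
\begin{equation} \label{e:riccati}
\la G_R,\varrho(a)\ddc\chi(b)\ra=(e_j+o(1))\,\mathcal H(R)+O\Big(\int_0^R\la\nu_{R'},a\one_W\ra\,dR'\Big).
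\end{equation}
In particular, the left-hand side is $O(R^2)$. This bound is uniform when a constant is added to $b$.

If $\|G_R\|/R\to\infty$ along a sequence, the corresponding limit currents are orthogonal to the fiber. They are nef combinations of invariant curves, hence combinations of the $F_j$ by Zariski's lemma. The form $\varrho(a)\ddc\chi(b)$ measures the coefficient of $F_j$. It follows that $\|G_R\|=O(R^2)$, and that the cluster values of $G_R/\mathcal H(R)$ are combinations of the $F_j$. So it remains to show that $\la\nu_{R'},a\one_W\ra=o(R)$, uniformly for $R'\leq R$.

On $W$ we have $a\lesssim R^{-3}|b|$. By symmetry, we only consider $b>0$. If $\{y=0\}$ lies in an invariant curve, Lemma \ref{lemma_basic} bounds the integral of $b$ by $O(R^2)$, and we are done. Otherwise, consider
$$v:=\min\big(\chi(a-2),\,R^{-3}\chi(b-n)\big).$$
We have $a\lesssim1+v$ on $W\cap\{b>0\}$, and
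$$\ddc v\leq\one_{\{b\geq n-1\}}\,\ddc\chi(a-2)+R^{-3}\varrho(a)\,\ddc\chi(b-n).$$
The last term has integral $O(1/R)$ against $G_R\geq G_{R'}$. So it suffices to show that the first one has integral $o(R)$.

Let $B^\circ$ be the complement in $B$ of the finitely many points whose fibers are not transverse to $\Fc$. Over $B^\circ$, the currents $G_R/R$ have locally bounded mass. A cluster value $S$ is positive, directed and $\ddc$-closed, and $g_*S$ is a constant function. We must check that $S$ has no mass on the leaf $L$ of $\Fc|_{g^{-1}(B^\circ)}$ which contains $\{y=0\}$.

If it had, $S$ would have a positive harmonic density on $L$, with bounded sums over the fibers of $g$. The maximum of this density on each fiber defines a bounded subharmonic function on $B^\circ$, which must be constant. By the maximum principle, the density is constant. So $L$ is a finite cover of $B^\circ$. The local models then show that $\overline L$ is a compact curve, contrary to our assumption.
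\endproof

\noindent{\bf End of the proof of Theorem \ref{th_main}.}
A whole fiber cannot be contracted in $Y$. So the image in $Y$ of the limit in Proposition \ref{prop_riccati} is not zero, and we obtain case (2).
\hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{th_P2} and Corollary \ref{cor_hyp}.}
A curve $\Gamma$ in $\P^2$ is connected and has positive self-intersection. For each component $C$ of $\Gamma$, the leaf contained in $C$ has Euler characteristic $-K_\Fc\cdot C=-(d-1)\deg C<0$. So Theorem \ref{th_main} applies and gives Theorem \ref{th_P2}.

Assume now that all singular points are hyperbolic. If there is no invariant curve, the corollary is the theorem of \cite{FS2}. Otherwise, take for $\Gamma$ the union of all invariant curves. Then $\Delta$ is empty, and $K=K^+$ is the pull-back of $(d-1)$ times a line. This divisor is big, so all the coefficients are positive by Proposition \ref{prop_limit}. Finally, the identity $\sum A_i\|\mu_i\|=1$ means that $(d-1)\|\pi_*T_*\|=1$, which gives the asymptotics of $T^w(r)$.
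\hfill$\square$

\begin{thebibliography}{99}

\bibitem{BY} J. Bertoin, M. Yor, The entrance laws of self-similar Markov processes and exponential functionals of L\'evy processes. {\it Potential Anal.} {\bf 17} (2002).

\bibitem{Br1} M. Brunella, {\it Birational geometry of foliations.} IMPA Monographs 1, Springer, 2015.

\bibitem{Br2} M. Brunella, Foliations on complex projective surfaces. In {\it Dynamical systems, Part II}, Scuola Norm. Sup., Pisa, 2003.

\bibitem{CS} C. Camacho, P. Sad, Invariant varieties through singularities of holomorphic vector fields. {\it Ann. of Math.} {\bf 115} (1982).

\bibitem{Chen} Z. Chen, Answers to three problems in Dinh--Sibony's list on holomorphic foliation theory. arXiv:2610.00228.

\bibitem{DNS1} T.-C. Dinh, V.-A. Nguy\^en, N. Sibony, Heat equation and ergodic theorems for Riemann surface laminations. {\it Math. Ann.} {\bf 354} (2012).

\bibitem{DNS2} T.-C. Dinh, V.-A. Nguy\^en, N. Sibony, Unique ergodicity for foliations on compact K\"ahler surfaces. {\it Duke Math. J.} {\bf 171} (2022). Numbering as in arXiv:1811.07450.

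\bibitem{DS} T.-C. Dinh, N. Sibony, Unique ergodicity for foliations in $\P^2$ with an invariant curve. {\it Invent. Math.} {\bf 211} (2018). arXiv:1509.07711.

\bibitem{Feller} W. Feller, {\it An introduction to probability theory and its applications, Vol. II.} Second edition, Wiley, 1971.

\bibitem{FS1} J.E. Forn\ae ss, N. Sibony, Harmonic currents of finite energy and laminations. {\it Geom. Funct. Anal.} {\bf 15} (2005).

\bibitem{FS2} J.E. Forn\ae ss, N. Sibony, Unique ergodicity of harmonic currents on singular foliations of $\P^2$. {\it Geom. Funct. Anal.} {\bf 19} (2010).

\bibitem{Hayman} W.K. Hayman, {\it Meromorphic functions.} Clarendon Press, 1964.

\bibitem{IY} Yu. Ilyashenko, S. Yakovenko, {\it Lectures on analytic differential equations.} Amer. Math. Soc., 2008.

\bibitem{Jouanolou} J.-P. Jouanolou, Hypersurfaces solutions d'une \'equation de Pfaff analytique. {\it Math. Ann.} {\bf 232} (1978).

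\bibitem{Lamperti} J. Lamperti, Semi-stable Markov processes I. {\it Z. Wahrsch. Verw. Gebiete} {\bf 22} (1972).

\bibitem{Lequen} F. Lequen, Unique ergodicity for singular holomorphic foliations of $\P^3(\C)$ with an invariant plane. arXiv:2212.01531.

\bibitem{MM} J.-F. Mattei, R. Moussu, Holonomie et int\'egrales premi\`eres. {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 13} (1980).

\bibitem{McQ1} M. McQuillan, Diophantine approximations and foliations. {\it Publ. Math. IH\'ES} {\bf 87} (1998).

\bibitem{McQ2} M. McQuillan, Canonical models of foliations. {\it Pure Appl. Math. Q.} {\bf 4} (2008).

\bibitem{Takens} F. Takens, Heteroclinic attractors: time averages and moduli of topological conjugacy. {\it Bol. Soc. Brasil. Mat.} {\bf 25} (1994).

\end{thebibliography}

\end{document}
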